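\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Strichartz estimates for the Schr\"odinger equation on generic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on finite networks that may be compact or contain cycles, so that the dispersion inequality is not available. We show that if all inner vertices have degree larger than an absolute constant, then for almost every choice of the edge lengths the $L^4$ Strichartz estimate holds with no loss of derivatives. The cubic nonlinear equation is then globally well-posed in $L^2$. The $L^6$ estimate holds with a loss that tends to zero as the degrees grow. For laminar coefficients with enough layers on each edge, the same results hold on every finite graph. Some hypothesis of this kind is needed: on a loop with one finite tail the $L^4$ estimate fails for almost all lengths.
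\end{abstract}

\maketitle

\section{Introduction}

The Cauchy theory of the nonlinear Schr\"odinger equation (NSE) with square integrable data rests on space-time bounds for the free evolution. On $\R$ these bounds come from the decay
\begin{equation}\label{disp}
\|e^{it\Delta}u_0\|_{L^\infty(\R)}\le C|t|^{-1/2}\|u_0\|_{L^1(\R)}.
\end{equation}
It implies that $e^{it\Delta}$ maps $L^2(\R)$ into $L^6_tL^6_x$ and into $L^8_tL^4_x$. On the circle $\mathbb T$ nothing decays. Nevertheless Zygmund \cite{Zy} and Bourgain \cite{Bo} proved that, for $0<T\le1$ and $s>0$,
\begin{equation}\label{circle}
\|e^{it\Delta}u_0\|_{L^4([0,T]\times\mathbb T)}\le CT^{1/8}\|u_0\|_{L^2},\qquad
\|e^{it\Delta}u_0\|_{L^6([0,1]\times\mathbb T)}\le C_s\|u_0\|_{H^s}.
\end{equation}
The reason is now arithmetic: the eigenvalues are the squares of the integers. On both spaces the cubic NSE is globally well-posed in $L^2$ \cite{Ts,Bo}.

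This article is about the same questions for the Kirchhoff Laplacian $\Delta_\Gamma$ on a finite metric graph $\Gamma$, the usual model for a network of quantum wires.

Banica and Ignat \cite{BI1} proved \eqref{disp} on trees whose external edges are infinite, and deduced the $L^2$ theory of the NSE there. Their work extends \cite{Ig}, and by the method of \cite{Ba} it also covers piecewise constant coefficients. They observed that closed paths can destroy \eqref{disp}, and asked what remains true beyond trees. Later results keep to situations where decay can be proved: star graphs and trees with other couplings \cite{ACFN,BI2,GI}, and some graphs with cycles \cite{AAN1,AAN2}. In the examples of \cite{AAN2} with two bounded edges, the method requires their lengths to be commensurable.

On a typical network neither mechanism is at our disposal. If $\Gamma$ is compact there is no decay. If it has infinite edges and cycles, resonances may come arbitrarily close to the real axis \cite{CT}. The eigenvalues have no usable arithmetic description unless the lengths are commensurable. Accordingly, the NSE on general graphs is studied in $H^1$ \cite{CDS,KNP}. To our knowledge, no lossless $L^4$ estimate was known on a branched compact graph with rationally independent lengths. For comparison, the general estimates on compact manifolds \cite{BGT} lose $1/8$ of a derivative in $L^4$ and $1/6$ in $L^6$.

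We show that the genericity of the lengths can replace both decay and arithmetic. All graphs below are finite and connected. Loops, multiple edges and infinite edges are allowed, and infinite edges count in the degree. Our main result is the following.

\begin{theo}\label{main}
There are absolute constants $d_0$ and $\beta>0$ with the following property. Let $G$ be a graph in which every vertex has degree one or at least $d_0$. Then, for Lebesgue almost every choice of the lengths of the finite edges, there is a constant $C$ such that
\begin{equation}\label{L4}
\|e^{it\Delta_\Gamma}u_0\|_{L^4([0,T]\times\Gamma)}\le CT^\beta\|u_0\|_{L^2(\Gamma)},\qquad 0<T\le1.
\end{equation}
Moreover, for every $s>0$ there is $d_s$, depending only on $s$, such that if every vertex has degree one or at least $d_s$, then for almost all lengths
\begin{equation}\label{L6}
\|e^{it\Delta_\Gamma}u_0\|_{L^6([0,1]\times\Gamma)}\le C\|(1-\Delta_\Gamma)^{s/2}u_0\|_{L^2(\Gamma)}.
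\end{equation}
\end{theo}

The hypothesis puts no bound on the size of the graph or on its number of cycles. It holds for large compact stars, for large complete graphs, and for all regular graphs of large degree. The proportion of graphs on $n$ labelled vertices that satisfy it tends to one as $n\to\infty$. The constant $d_0$ given by our proof is very large, and we have not tried to reduce it.

The proof turns \eqref{L4} into a bound on the number of pairs of eigenvalues with a given sum, as in Rudin's criterion for $\Lambda(4)$ sets \cite{Ru}. For random sets of integers such bounds go back to Erd\H os and R\'enyi \cite{ER}. Here, however, the whole spectrum depends on finitely many parameters. The main step is to prove that any bounded number of well separated eigenvalues still move independently with the lengths. Comparing gradients of eigenvalues for this purpose is an idea of Klopp \cite{Kl}, who treated two eigenvalues of the Anderson model; see also \cite{Sh}. We need many eigenvalues at once, at high energy, and we obtain this from the Tur\'an--Nazarov inequality \cite{Na}. It is combined with a net argument of the kind used for smallest singular values \cite{RV}. Infinite edges are handled by a form of spectral averaging (compare \cite{SW}). Genericity was used in a different way in \cite{DGG}, to improve Strichartz estimates on flat tori over long times.

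The consequence for the NSE is the following.

\begin{theo}\label{nse}
Let $\Gamma$ be a network on which \eqref{L4} holds, and let $0<p\le2$. For every $u_0\in L^2(\Gamma)$ the problem
$$iu_t+\Delta_\Gamma u\pm|u|^pu=0,\qquad u(0)=u_0,$$
has a unique mild solution $u\in C(\R,L^2(\Gamma))\cap L^{p+2}_{loc}(\R,L^{p+2}(\Gamma))$. Its $L^2$ norm is constant. On bounded time intervals it depends on $u_0$ in a Lipschitz way on bounded sets of $L^2(\Gamma)$.
\end{theo}

As in \cite{BI1}, we also consider the laminar operator $\partial_x(\sigma\partial_x)$, where $\sigma>0$ is piecewise constant with finitely many discontinuities. A \emph{layer} is a maximal interval of an edge on which $\sigma$ is constant. In this setting no condition on the graph is needed.

\begin{theo}\label{laminar}
There is an absolute constant $J_0$ with the following property. Let $G$ be any graph. Fix the successive values of $\sigma$ along each edge, with at least $J_0$ discontinuities on every finite edge. Then, for almost every choice of the lengths of the bounded layers, \eqref{L4} and the conclusion of Theorem \ref{nse} hold for $\partial_x(\sigma\partial_x)$. Estimate \eqref{L6} holds as well if $J_0$ is replaced by a number $J_s$ depending only on $s$.
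\end{theo}

One might hope that \eqref{L4} holds for almost all lengths on every graph. This is false, so the hypotheses on the degrees and on the number of layers cannot be removed.

\begin{theo}\label{counter}
Consider either the graph made of a loop and one finite pendant edge, or an interval with Neumann conditions and two layers carrying different values of $\sigma$. For almost every choice of the two lengths and every $T>0$, the Schr\"odinger group is not bounded from $L^2(\Gamma)$ to $L^4([0,T]\times\Gamma)$.
\end{theo}

Section \ref{notations} fixes the setting and lists the tools we borrow. Theorems \ref{main} and \ref{nse} are proved in Section \ref{const}, Theorem \ref{laminar} in Section \ref{slaminar}, and Theorem \ref{counter} in Section \ref{scounter}. Section \ref{open} collects some open questions.

\section{Notations and Preliminaries}\label{notations}

Let $E$ be the set of finite edges of $G$ and $\ell=(\ell_e)_{e\in E}$ their lengths. We give every edge a fixed weight $z_e>0$, and define $L^q(\Gamma)$ with the measure $z_e\,dx$. Let $H=-\Delta_\Gamma$ be the operator of the form $\sum_e z_e\int_e|u'|^2$ on the continuous functions that are $H^1$ on each edge. Functions in its domain satisfy $\sum_e z_e u_e'(v)=0$ at each vertex $v$, with derivatives taken away from $v$. The usual Laplacian corresponds to $z_e=1$. We prove Theorem \ref{main} for arbitrary weights.

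Weights let us dispose of loops. The functions that are supported on a loop and odd about its midpoint form an invariant subspace, to which \eqref{circle} applies. On the functions that are even on every loop, $H$ acts as on the graph where each loop is replaced by a pendant edge of half the length and twice the weight. This divides the degrees by at most two. If all vertices have degree one, $\Gamma$ is an interval or a half-line, and the result is classical. So it is enough to consider the following situation:
\begin{itemize}
\item[$(A_d)$] $G$ has no loops, and its set $V_*$ of vertices of degree different from one is nonempty and consists of vertices of degree at least $d$.
\end{itemize}

It also suffices to let $\ell$ vary in a fixed compact box $\cL\subset(0,\infty)^E$. We write $|\cdot|$ for Lebesgue measure, for cardinality, and for the sup norm of a vector. The letter $N$ denotes a large dyadic number. Constants $C,c$ may depend on $G$, the weights, $\cL$ and the auxiliary parameters $m,r,\eps$. They do not depend on $N$, $T$ or $\ell\in\cL$ unless we say so. The thresholds for $d$ never depend on the graph.

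From $\|u\|_\infty^2\le C\|u\|_2\|u\|_{H^1}$ we get Bernstein's inequality
\begin{equation}\label{bern}
\|u\|_{q}\le CN^{1/2-1/q}\|u\|_2,\qquad 2\le q\le\infty,
\end{equation}
for $u$ in the spectral subspace $\{\sqrt H\le2N\}$.

Assume for the moment that $G$ is compact. Let $\lambda_n=k_n^2$ be the eigenvalues, listed in increasing order with multiplicity. Let $\phi_n$ be a real orthonormal basis of eigenfunctions, chosen measurably in $\ell$. With $L=\sum\ell_e$, Dirichlet--Neumann bracketing gives
\begin{equation}\label{weyl}
k_n=\pi n/L+O(1).
\end{equation}
On an edge, $\phi_n(x)=A_{n,e}\cos(k_nx+\varphi_{n,e})$ with $A_{n,e}\ge0$. For $k_n\ge1$ the normalization yields
\begin{equation}\label{amp}
c\le\max_eA_{n,e}\le C.
\end{equation}
The vertex conditions form a linear system for the coefficients of $\cos kx$ and $\sin kx$ on the edges. Its determinant gives a trigonometric polynomial $\Xi$ on $\R^E$ such that, for $k>0$, the number $k^2$ is an eigenvalue if and only if $\Xi(k\ell)=0$.

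Call $\ell$ \emph{regular} if the multiplicities of the finitely many eigenvalues under consideration are constant near $\ell$. Regular points form an open set of full measure. Indeed, after rescaling the edges to $[0,1]$, these eigenvalues are locally those of a matrix that is analytic in $\ell$ \cite{Ka}. The number of distinct eigenvalues of such a matrix is maximal outside the zero set of a nonzero analytic function, and where it is maximal the multiplicities are locally constant.

Near a regular point, $\lambda_n$ and its eigenprojection are analytic. After the rescaling, $\lambda_n$ is the quotient of $\sum z_e\ell_e^{-1}\int_0^1|u'|^2$ by $\sum z_e\ell_e\int_0^1|u|^2$ at any corresponding eigenfunction $u$. Differentiating gives the Hadamard formula (see \cite{Fr})
\begin{equation}\label{had}
\partial_{\ell_e}\lambda_n=-z_e\lambda_nA_{n,e}^2.
\end{equation}

We shall use three known results.

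\smallskip
\noindent\emph{The Tur\'an--Nazarov inequality} \cite{Na}. Let $P(x)=\sum_{j=1}^nb_je^{i\omega_jx}$ be nonzero, with real $\omega_j$, and let $I$ be an interval. Then, with an absolute constant $C$,
\begin{equation}\label{naz}
\big|\{x\in I:|P(x)|\le\eta\sup\nolimits_I|P|\}\big|\le C|I|\eta^{1/n},\qquad\eta>0.
\end{equation}
To bound the supremum from below we integrate $Pe^{-i\omega_1x}$ over $I$. If $\omega_1$ is at distance at least $\Omega$ from the other frequencies, this gives
\begin{equation}\label{lower}
\sup_I|P|\ge|b_1|-\frac2{\Omega|I|}\sum_j|b_j|.
\end{equation}

\smallskip
\noindent\emph{Decoupling} \cite{BD}. Let $\tau$ run over boundedly overlapping intervals of length comparable to $N^{-1/2}$ in a bounded set. If $\widehat F_\tau$ is supported in $\{(\xi,\eta):\xi\in\tau,\ |\eta+\xi^2|\le C/N\}$, then for every $\eps>0$
\begin{equation}\label{dec}
\Big\|\sum F_\tau\Big\|_{L^6(\R^2)}^2\le C_\eps N^\eps\sum\|F_\tau\|_{L^6(\R^2)}^2.
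\end{equation}

\smallskip
\noindent\emph{Uniform finiteness} (o-minimality of $\R_{\rm an}$, see \cite{DM}). Let a subset of $\R^a\times\R^b$ be defined by finitely many equations and inequalities, built by composition from polynomials and from analytic functions restricted to compact cubes. Then its fibres over $\R^b$ have a uniformly bounded number of connected components.

\section{The constant coefficient case}\label{const}

\subsection{The description of the solution}

Fix a real $\psi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}\psi(2^{-j}k)=1$ for $k>0$. Let $S_q(N,T)$ be the norm of $e^{-itH}\psi(\sqrt H/N)$ from $L^2(\Gamma)$ to $L^q([0,T]\times\Gamma)$. Fix also a Schwartz function $\chi$ with $\widehat\chi$ supported in $[-1,1]$, such that $|\chi|\ge1$ on an interval containing $[0,1]$ and all the $[0,\ell_e]$.

\begin{prop}\label{dyadic}
Let $G$ satisfy $(A_d)$.

{\rm(i)} If $d$ exceeds an absolute constant, there are functions $Z_N\ge0$ on $\cL$ such that
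$$S_4(N,T)^2\le C(T+N^{-1/100})^{1/4}(1+Z_N(\ell))\quad(0<T\le1),\qquad\int_\cL Z_N\le CN^{-1/40}.$$

{\rm(ii)} If $d$ exceeds a constant depending only on $s>0$, then $S_6(N,1)^2\le Z_N'(\ell)$ with $\int_\cL Z_N'\le CN^s$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof the constants depend on $\ell$. In case (ii), the dyadic sum $\sum N^{-3s/2}Z_N'$ is finite almost everywhere. Then $S_6(N,1)\le CN^{3s/4}$, and \eqref{L6} follows from the triangle inequality and \eqref{bern}.

In case (i), $\sum Z_N$ is finite almost everywhere. For such $\ell$ and for $N\ge T^{-1/2}$ we have $S_4(N,T)\le CT^\beta$ with $\beta=1/1600$. Put $u_N=e^{-itH}\psi(\sqrt H/N)u_0$, and let $N_0$ be a dyadic number comparable to a large multiple of $T^{-1/2}$. By \eqref{bern}, the frequencies below $N_0$ contribute at most $CT^{1/4}N_0^{1/4}\|u_0\|_2\le CT^{1/8}\|u_0\|_2$ to \eqref{L4}.

For $N\ge N_0$ the time frequencies of $\chi(t/T)u_N$ have modulus in $[N^2/8,8N^2]$. The Littlewood--Paley inequality in $t$ and Minkowski's inequality give
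$$\Big\|\chi(t/T)\sum_{N\ge N_0}u_N\Big\|_{L^4(\R\times\Gamma)}^2\le C\sum_{N\ge N_0}\|\chi(t/T)u_N\|_{L^4(\R\times\Gamma)}^2.$$
We cut $\R$ into intervals of length $T$ and use the unitarity of the group. Each term on the right is then at most $CT^{2\beta}\|\one_{[N/2,2N]}(\sqrt H)u_0\|_2^2$, and \eqref{L4} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nse}]
We follow \cite{Ts}. Let $q=p+2\in(2,4]$, and let $I=[0,T]$ with $T\le1$. We may assume $\beta\le1/2$. Interpolating \eqref{L4} with the conservation of the $L^2$ norm, we see that $e^{-itH}:L^2\to L^q(I\times\Gamma)$ has norm at most $CT^\beta$. By duality and the Christ--Kiselev lemma \cite{CK}, the operator $F\mapsto\int_0^te^{-i(t-t')H}F(t')\,dt'$ maps $L^{q'}(I\times\Gamma)$ into $C(I,L^2)$, and into $L^q(I\times\Gamma)$ with norm at most $CT^{2\beta}$. Since
$$\big\||u|^pu-|w|^pw\big\|_{q'}\le C(\|u\|_q+\|w\|_q)^p\|u-w\|_q,$$
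the Duhamel map is a contraction on a ball of $L^q(I\times\Gamma)$, for a time $T$ that depends only on $\|u_0\|_2$. The same inequality gives uniqueness and Lipschitz dependence.

A mild solution of $iu_t-Hu+F=0$ satisfies $\|u(t)\|_2^2=\|u_0\|_2^2-2\Im\int_0^t\int_\Gamma F\bar u$. This holds for $F\in L^1_tL^2_x$ and extends to $F\in L^{q'}$ by density. For $F=\pm|u|^pu$ the last term vanishes. So the mass is conserved and the solution is global.
\end{proof}

Until \S\ref{leads} the graph is compact. By \eqref{weyl}, the cutoff $\psi(\sqrt H/N)$ only involves indices $n\in[N/C_0,C_0N]$. By \eqref{amp}, the solution is on each edge the sum of two expressions $\sum c_ne^{i(\pm k_nx-\lambda_nt)}$ with $\sum|c_n|^2\le C\|u_0\|_2^2$.

For $h\in\{2,3\}$ and $\bn=(n_1,\dots,n_h)$ put $\Lambda(\bn)=\sum\lambda_{n_i}$. For a finite set of indices $\cS$ and $\rho\ge1$, define
$$R_h(\cS,\rho)=\sup_{a\in\Z,\ b\in\R}\Big|\Big\{\bn\in\cS^h:\ \sum n_i=a,\ |\Lambda(\bn)-b|\le\rho\Big\}\Big|.$$

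\begin{lemma}\label{sums}
For $0<T\le1$, the function $F=\chi(t/T)\chi(x)\sum_{n\in\cS}c_ne^{i(\pm k_nx-\lambda_nt)}$ satisfies
$$\|F\|_{L^{2h}(\R^2)}^{2h}\le C(T+\rho^{-1})R_h(\cS,\rho)\Big(\sum|c_n|^2\Big)^h.$$
\end{lemma}

\begin{proof}
Expand $\int|F^h|^2$ as a sum over pairs $(\bn,\bn')$. Each integral is $O(T)$. It vanishes unless $|\sum k_{n_i}-\sum k_{n_i'}|\le2h$ and $|\Lambda(\bn)-\Lambda(\bn')|\le2h/T$. By \eqref{weyl}, the first condition forces $\sum n_i-\sum n_i'=O(1)$. So each $\bn$ interacts with at most $C(1+(T\rho)^{-1})R_h(\cS,\rho)$ tuples $\bn'$, and Schur's test applies.
\end{proof}

\subsection{Structure of the spectrum}\label{structure}

Given a large constant $M$, call a set of integers in $[N/C_0,C_0N]$ \emph{sparse} if any two of its elements differ by at least $M$ and have ratio at most $21/20$. The whole range splits into a bounded number of sparse sets. Put
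$$\theta_n=\max_{v\in V_*}|\phi_n(v)|.$$
This number is small when $\phi_n$ is close to a function that vanishes at all inner vertices.

In view of \eqref{had}, the next statement says that the gradients of the eigenvalues are linearly independent, in a quantitative way. It is the heart of the paper, and it is proved in \S\ref{ptrans}.

\begin{prop}\label{trans}
For every integer $m\ge1$ and every $\eps>0$ there is $d(m,\eps)$ with the following property. Let $G$ be compact and satisfy $(A_d)$ with $d\ge d(m,\eps)$. Then there are a constant $M$ and sets $\cB_N\subset\cL$ with $|\cB_N|\le CN^{-10}$ such that
\begin{equation}\label{indep}
\max_{e\in E}\Big|\sum_{n\in\cS}c_nA_{n,e}^2\Big|\ge N^{-\eps}\max_{n\in\cS}|c_n|\theta_n^2
\end{equation}
for all $\ell\in\cL\setminus\cB_N$, all sparse sets $\cS$ with at most $m$ elements, and all real $c_n$.
\end{prop}

We partition $\cL$ into boxes $Q$ with sides comparable to $1/N$. On such a box each $k_n$ in our range varies by $O(1)$.

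Fix $h\in\{2,3\}$, an integer $r\ge1$ and $\eps>0$, and apply Proposition \ref{trans} with $m=h(r+1)$. Let a box $Q$, a finite set $\cD\subset\Z^h$ and numbers $\vartheta\ge0$, $\rho\ge1$ be given. For $\ell\in Q$, let $R(\ell)$ be the largest cardinality of a family $\cF$ of $h$-tuples such that:
\begin{itemize}
\item[(a)] the entries of all the tuples of $\cF$ form a sparse set, and $\theta_n\ge\vartheta$ for each of them;
\item[(b)] $\bn-\bn'\in\cD$ and $|\Lambda(\bn)-\Lambda(\bn')|\le2\rho$ for all $\bn,\bn'\in\cF$.
\end{itemize}

\begin{lemma}\label{count}
We have $R\le|\cD|$. If $\vartheta>0$, then
$$\int_{Q\setminus\cB_N}R^r\,\one_{\{R\ge2m^h\}}\,d\ell\le C|Q|N^h\big(|\cD|\,\rho N^{\eps-1}\vartheta^{-2}\big)^r.$$
\end{lemma}

\begin{proof}
The first bound is clear from (b). Call a sequence $\bn^0,\dots,\bn^r$ of tuples \emph{free} if each $\bn^j$, $j\ge1$, has an entry that occurs in none of the previous tuples. At each step this excludes at most $m^h$ tuples. So a family $\cF$ with $R\ge2m^h$ elements contains at least $(R/2)^r$ free sequences.

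As $\ell$ ranges over $Q$, at most $CN^h|\cD|^r$ sequences can occur. Fix one of them, with sparse set of entries $\cS$, and put
$$\Phi_j(\ell)=\Lambda(\bn^j)-\Lambda(\bn^0)=\sum_{n\in\cS}B_{jn}\lambda_n(\ell),\qquad1\le j\le r.$$
Let $O$ be the set of regular $\ell\in Q\setminus\cB_N$ at which $|\Phi|\le2\rho$ and $\theta_n\ge\vartheta$ for all $n\in\cS$. It is enough to prove that
\begin{equation}\label{prob}
|O|\le C|Q|(\rho N^{\eps-1}\vartheta^{-2})^r.
\end{equation}

The matrix $B$ has bounded integer entries. Since the sequence is free, $B$ contains a triangular $r\times r$ submatrix with nonzero diagonal. Hence $|B^T\xi|\ge c|\xi|$ for $\xi\in\R^r$. By \eqref{had} and \eqref{indep}, on $O$ we have
$$\max_e\Big|\sum_j\xi_j\partial_{\ell_e}\Phi_j\Big|=\max_ez_e\Big|\sum_{n}(B^T\xi)_n\lambda_nA_{n,e}^2\Big|\ge cN^{2-\eps}\vartheta^2|\xi|.$$
By the Cauchy--Binet formula, some $r\times r$ minor of $D\Phi$ has modulus at least $c(N^{2-\eps}\vartheta^2)^r$. We split $O$ according to this minor and freeze the remaining $|E|-r$ lengths. This gives slices of $Q$ of volume comparable to $N^{-r}$.

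We claim that on such a slice, each $y\in\R^r$ has a bounded number of preimages under $\Phi$ at regular points where the minor is nonzero. Let $L_Q$ be the total length at the centre of $Q$. Consider the set $X_y$ of all $(\ell,(\kappa_n)_{n\in\cS})$, with $\ell$ in the slice, such that
$$|\kappa_n-\pi n/L_Q|\le C,\qquad\Xi(\kappa_n\ell)=0,\qquad\sum_nB_{jn}\kappa_n^2=y_j.$$
Near a regular point, the zero set of $\Xi(\kappa\ell)$ through $(\ell,k_n(\ell))$ is the graph of $k_n$. By the inverse function theorem, each preimage in question therefore gives an isolated point of $X_y$.

On $X_y$ the vector $\kappa_n\ell$ stays at bounded distance from a point $2\pi p_n$ with $p_n\in\Z^E$. So $\Xi(\kappa_n\ell)$ may be replaced by $\Xi(\kappa_n\ell-2\pi p_n)$, with $\Xi$ restricted to a fixed cube. We regard $y$, $p_n$, $\pi n/L_Q$, $B$ and the data of the slice as real parameters. Then $X_y$ is a fibre of one of finitely many sets to which uniform finiteness applies. This proves the claim.

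By the area formula, the part of $O$ that we selected meets each slice in a set of measure at most $C\rho^r(N^{2-\eps}\vartheta^2)^{-r}$. Integrating over the frozen lengths gives \eqref{prob}.
\end{proof}

Lemma \ref{count} deteriorates when $\theta_n$ is small. We now show that such indices are rare and that their frequencies lie near a lattice.

If both ends $u,v$ of an edge $e$ are in $V_*$, put $\tilde\ell_e=\ell_e$. If $e$ is pendant, with inner end $u$, put $v=u$ and $\tilde\ell_e=2\ell_e$; this amounts to reflecting $e$ at its Neumann end. In both cases
\begin{equation}\label{ident}
A_{n,e}^2\sin^2(k_n\tilde\ell_e)=\phi_n(u)^2+\phi_n(v)^2-2\phi_n(u)\phi_n(v)\cos(k_n\tilde\ell_e).
\end{equation}

\begin{lemma}\label{scar}
Let $N^{-1/2}\le\theta\le N^{-\eps}$ and $1\le W\le CN^{1/2}$.

{\rm(i)} If $\theta_n\le\theta$, there are two different edges $e,e'$ and integers $\mu_n,\mu_n'$ such that
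$$k_n\tilde\ell_e=\pi\mu_n+O(\theta),\qquad k_n\tilde\ell_{e'}=\pi\mu_n'+O(\theta).$$
We choose one such pair $(e,e')$ and call it the type of $n$.

{\rm(ii)} For each type and each box $Q$ there are a set $D_Q\subset\Z$ and an integer $0\le X_Q\le CW$ such that
$$|D_Q|\le C(1+X_Q),\qquad\sum_Q|Q|X_Q\le CW\theta,$$
and such that the following holds. If $\ell\in Q$ and $n,n'$ are indices of this type with $|n-n'|\le W$, then $n-n'\in D_Q$.
\end{lemma}

\begin{proof}
(i) Take $e$ with $A_{n,e}\ge c$, and let $u\in V_*$ be an end of $e$. Since $\phi_n(u)$ is small, the derivative of $\phi_n$ along $e$ at $u$ has modulus at least $ck_n/2$. By Kirchhoff's condition, a second edge $e'$ at $u$ has $A_{n,e'}\ge c'$. Now apply \eqref{ident} to $e$ and to $e'$.

(ii) Let $\alpha(\ell)=\tilde\ell_{e'}/\tilde\ell_e$ and $q=\mu_n-\mu_{n'}$. By (i) and \eqref{weyl},
$$|q|\le CW,\qquad\dist(q\alpha,\Z)\le C\theta,\qquad n-n'=qL/\tilde\ell_e+O(1).$$
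On $Q$ the numbers $q\alpha$ and $qL/\tilde\ell_e$ vary by $O(W/N)=O(\theta)$. So these relations remain true, with larger constants, when the lengths are taken at the centre of $Q$. Let $X_Q$ be the number of $q\ne0$ that satisfy the first two relations at the centre. Let $D_Q$ be the set of values of $n-n'$ that the third relation allows, for these $q$ and for $q=0$.

If $q$ is counted in $X_Q$, then $\dist(q\alpha,\Z)\le C\theta$ on all of $Q$. For a fixed $q\ne0$ this inequality defines a subset of $\cL$ of measure $O(\theta)$, because $\alpha$ is linear in $\ell_{e'}$. Summing over $q$ gives the bound on $\sum|Q|X_Q$.
\end{proof}

\subsection{Proof of Proposition \ref{dyadic} for compact graphs}\label{compact}

By the triangle inequality we may split the indices into a bounded number of classes, which may depend on $\ell$, and estimate each class separately. We first split them into sparse sets.

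\smallskip
\emph{Proof of {\rm(i)}.} Take $h=2$, $r=200$, $\eps=1/100$ and $\rho=N^{1/100}$. We use four classes, defined by $\vartheta\le\theta_n<\theta$. In the first class no upper bound is imposed, and we set $\theta=1$. We put $W=C(N\theta)^{1/2}$.
$$\begin{array}{c|cccc}
\text{class}&\theta&\vartheta&W/C&\rho N^{\eps-1}\vartheta^{-2}\\ \hline
\rm I&1&N^{-0.2}&N^{0.5}&N^{-0.58}\\
\rm II&N^{-0.2}&N^{-0.28}&N^{0.4}&N^{-0.42}\\
\rm III&N^{-0.28}&N^{-0.35}&N^{0.36}&N^{-0.28}\\
\rm IV&N^{-0.35}&0&N^{0.325}&\text{not used}
\end{array}$$
Classes II--IV are split further by type, and by the residue of $\mu_n$ modulo a large constant. Let $\cS$ be one of the resulting classes.

Take $n_1\le n_2$ and $n_1'\le n_2'$ in $\cS$ with $n_1+n_2=n_1'+n_2'$ and $|\Lambda(\bn)-\Lambda(\bn')|\le2\rho$. We claim that
$$k_{n_1}+k_{n_2}-k_{n_1'}-k_{n_2'}=O(\theta).$$
In class I this follows from \eqref{weyl}. In the other classes, \eqref{weyl} shows that $\mu_{n_1}+\mu_{n_2}-\mu_{n_1'}-\mu_{n_2'}$ is bounded. It is divisible by a large constant, so it vanishes, and Lemma \ref{scar}(i) gives the claim.

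Since
$$(k_{n_2}-k_{n_1})^2=2\Lambda(\bn)-(k_{n_1}+k_{n_2})^2,$$
the squares of the two gaps differ by $O(\rho+N\theta)=O(N\theta)$. The gaps themselves then differ by $O((N\theta)^{1/2})$, and so $|n_1-n_1'|\le W$.

Therefore $R_2(\cS,\rho)\le2R$ on each box $Q$, where $R$ is the quantity of Lemma \ref{count} for $\cD=\{(j,-j):j\in D\}$. Here we take $D=[-W,W]\cap\Z$ in classes I and II, and $D=D_Q$ in classes III and IV. There are three cases.

\emph{Classes I and II, and the boxes of class III with $X_Q\le N^{0.26}$.} The table gives $|\cD|\rho N^{\eps-1}\vartheta^{-2}\le CN^{-0.02}$. By Lemma \ref{count}, the integral of $R^{1/2}\one_{\{R\ge2m^2\}}$ over these boxes is at most $CN^2N^{-4}+CN|\cB_N|\le CN^{-2}$.

\emph{The boxes of class III with $X_Q>N^{0.26}$.} Here $R^{1/2}\le CX_Q^{1/2}\le CN^{-0.13}X_Q$. Since $W\theta=CN^{0.08}$, Lemma \ref{scar} bounds the integral of $R^{1/2}$ over these boxes by $CN^{-0.05}$.

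\emph{Class IV.} Here $R^{1/2}\le C(1+X_Q)$, and $\sum|Q|X_Q\le CW\theta=CN^{-0.025}$.

Altogether $R_2(\cS,\rho)^{1/2}\le C(1+Z_N)$ for all classes, with $\int_\cL Z_N\le CN^{-1/40}$. Lemma \ref{sums} now gives (i), even with the exponent $1/2$ in place of $1/4$.

\smallskip
\emph{Proof of {\rm(ii)}.} Take $h=3$, $\rho=1$, $W=N^{1/2}$, and $\eps=1/r$, where $r\ge3/s$ is an even integer. The classes are defined by $N^{-\eps}\theta\le\theta_n<\theta$, with $\theta=N^{-j\eps}$ and $0\le j<r/2$. No upper bound is imposed when $j=0$. There is also a last class, $\theta_n<\theta=N^{-1/2}$. All classes but the first are split by type. Let $\cS$ be one of the resulting classes.

Cut the range of indices into intervals $\mathcal J$ of length $W$. The Fourier transform of the function $F$ of Lemma \ref{sums}, with $T=1$, is supported where $|\eta+\xi^2|\le CN$. After dividing $(\xi,\eta)$ by $(N,N^2)$, we may apply \eqref{dec} to the pieces of $F$ given by the intervals $\mathcal J$. With Lemma \ref{sums} we obtain
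$$\|F\|_6^2\le CN^\eps\max_{\mathcal J}R_3(\cS\cap\mathcal J,1)^{1/3}\sum|c_n|^2.$$

On $Q$ we have $\max_{\mathcal J}R_3(\cS\cap\mathcal J,1)\le R$, where $R$ corresponds to $\cD=\{(j_1,j_2,-j_1-j_2):j_1,j_2\in D\}$. Here $D=[-W,W]\cap\Z$ in the first class and $D=D_Q$ in the others. In every case $Y_Q=|D|$ satisfies
$$\sum_Q|Q|Y_Q\le CN^{1/2}\theta.$$
In the last class $R^{1/3}\le Y_Q^{2/3}$, so $\int_\cL R^{1/3}\le C$. In the other classes, Lemma \ref{count} with $\vartheta=N^{-\eps}\theta$ and H\"older's inequality give
$$\frac1{|Q|}\int_{Q\setminus\cB_N}R^{1/3}\le C+CN^{1/r}\big(Y_Q^2N^{3\eps-1}\theta^{-2}\big)^{1/3}=C+CN^{2\eps}\Big(\frac{Y_Q}{N^{1/2}\theta}\Big)^{2/3}.$$
On $\cB_N$ we use $R\le CN$. Summing over $Q$ yields $\int_\cL R^{1/3}\le CN^{2\eps}$. Since $3\eps\le s$, this proves (ii). \qed

\subsection{Infinite edges}\label{leads}

We now prove Proposition \ref{dyadic} when $G$ is not compact. Let $K$ be the union of the finite edges. We estimate the solution separately on the infinite edges and on $K$.

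\smallskip
\emph{On an infinite edge.} Let $g=\one_{[N/2,2N]}(\sqrt H)u_0$, and put $w(\tau)=e^{-i\tau\sqrt H}g$ and $w_1=iH^{-1/2}w$. Then $\partial_\tau w_1=w$ and $\|\partial_xw_1\|_2=\|g\|_2$. On the edge, $w_1$ solves the wave equation. So $(\partial_\tau\mp\partial_x)w_1$ is a function of $\tau\mp x$, whose norm in $L^2_x(0,\infty)$ is at most $C\|g\|_2$ for every $\tau$. Letting $\tau\to\pm\infty$, we find
$$w(\tau,x)=f_1(\tau-x)+f_2(\tau+x),\qquad\|f_1\|_{L^2(\R)}+\|f_2\|_{L^2(\R)}\le C\|g\|_2.$$
Write $\psi(k/N)e^{-itk^2}$ as a superposition of the functions $e^{-i\tau k}$. It follows that $e^{-itH}\psi(\sqrt H/N)u_0$ coincides on the edge with a free solution on $\R$, with data of norm at most $C\|u_0\|_2$. Its $L^6$ norm is thus $O(\|u_0\|_2)$, and its $L^4$ norm over $[0,T]$ is $O(T^{1/8}\|u_0\|_2)$.

\smallskip
\emph{On $K$.} Cut each infinite edge $e$, with vertex $v_e$, at a length $a_e\in[1,2]$. The resulting compact graph satisfies $(A_d)$; let $H_a$ be its operator. We take the $a_e$ independent, with a density $\omega\in C_c^\infty((1,2))$, and denote the average by $\mathbb E$. We shall see that the reflected waves cancel on average.

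Let $k$ lie in the open first quadrant, and let $\zeta=(\zeta_e)$ lie in the open unit polydisc. For $f\in L^2(K)$, let $u=\mathcal G(k,\zeta)f\in H^1(K)$ be the solution of
$$\int_K(u'\bar w'-k^2u\bar w)-ik\sum_ez_e\frac{1-\zeta_e}{1+\zeta_e}u(v_e)\bar w(v_e)=\int_Kf\bar w,\qquad w\in H^1(K).$$
If we take $w=u$ and divide by $k$, the left side has imaginary part at most $-\Im k\,(|k|^{-2}\|u'\|_2^2+\|u\|_2^2)$. Hence $\mathcal G$ is well defined and holomorphic in $\zeta$, and its norm on $L^2(K)$ is at most $(|k|\Im k)^{-1}\le2/\Im k^2$. Solving the equation on the outer edges, we get
$$\one_K(H-k^2)^{-1}\one_K=\mathcal G(k,0),\qquad\one_K(H_a-k^2)^{-1}\one_K=\mathcal G\big(k,(b_ee^{2ika_e})_e\big),$$
with $b_e=1$. We shall only use that $|b_e|\le1$ and that $b_e$ does not depend on $a$.

Expand $\mathcal G$ in powers of $\zeta$. By Cauchy's estimates the coefficients have norm at most $2/\Im k^2$. For every integer $\nu\ge1$ and every $A$, integration by parts gives $|\int\omega(a)e^{2ik\nu a}da|\le C_A|k\nu|^{-A}$. Consequently, for $|k|\ge1$,
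\begin{equation}\label{average}
\big\|\one_K\big((H-k^2)^{-1}-\mathbb E(H_a-k^2)^{-1}\big)\one_K\big\|_{L^2\to L^2}\le C_A|k|^{-A}/|\Im k^2|.
\end{equation}
Taking adjoints gives the same bound for $\Im k^2<0$.

For $|t|\le1$, the function $g_t(\lambda)=\psi(\sqrt\lambda/N)^2e^{-it\lambda}$ is bounded in $C^2$. With a cutoff $\chi_0$ equal to one near zero, put $\tilde g(\lambda+iy)=(g_t(\lambda)+iyg_t'(\lambda))\chi_0(y)$. Then $|\bar\partial\tilde g|\le C|y|$, and $\tilde g$ is supported in a set of area $O(N^2)$ on which $\lambda$ is comparable to $N^2$. The Helffer--Sj\"ostrand formula \cite{Da} and \eqref{average} show that
$$\one_K\big(g_t(H)-\mathbb Eg_t(H_a)\big)\one_K$$
has norm $O(N^{2-A})$ on $L^2$, for every $A$. By \eqref{bern}, its norm from $L^1$ to $L^\infty$ is $O(N)$. By interpolation, its norm from $L^{q'}$ to $L^q$ is $O(N^{-1})$ for $q=4,6$.

The $TT^*$ identity now gives
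$$\|\one_Ke^{-itH}\psi(\sqrt H/N)\|_{L^2\to L^q([0,T]\times\Gamma)}^2\le\mathbb E\,S_q(N,T;H_a)^2+CN^{-1}.$$
We apply the compact case to the lengths $(\ell,a)$, and replace $Z_N$ and $Z_N'$ by their averages in $a$ (adding a constant to $Z_N'$). This completes the proof of Proposition \ref{dyadic}. \qed

\subsection{Proof of Proposition \ref{trans}}\label{ptrans}

By \eqref{ident}, once the frequencies and the values at the vertices are frozen, each edge imposes a condition on its own length alone. We shall play the small probability of these independent conditions against the number of possible frozen data. It suffices to treat sparse sets with exactly $m$ elements, for each $m$.

\smallskip
\emph{Step 1: one edge.} For $k,x,y\in\R^m$ and signs $\delta\in\{\pm1\}^m$, put $\zeta_i=e^{ik_i\tau}$ and
$$P(\tau;k,\delta,x,y)=\sum_{i=1}^m\delta_i\big[x_iy_i(\zeta_i+\zeta_i^3)-(x_i^2+y_i^2)\zeta_i^2\big]\prod_{j\ne i}(1-\zeta_j^2)^2.$$
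This is an exponential polynomial in $\tau$ with at most $5^m$ terms. Its coefficients are $O(\mu^2)$, where $\mu=\max(|x|,|y|)$.

Call $k$ \emph{admissible} if its entries are comparable to $N$, have ratios at most $6/5$, and differ by at least a large constant $\Omega$. Let $k_*$ be the smallest entry. Monomials of degree one in $\zeta$ have frequency at most $6k_*/5$, and those of degree three or more have frequency at least $3k_*$. The only monomials of degree two are $-\delta_i(x_i^2+y_i^2)\zeta_i^2$, with frequencies in $[2k_*,12k_*/5]$. One of them has a coefficient of modulus at least $\mu^2$.

Let $I_e$ be the interval in which $\tilde\ell_e$ varies. If $\Omega$ is large, \eqref{lower} gives $\sup_{I_e}|P|\ge\mu^2/2$. By \eqref{naz}, for admissible $k$ and $\mu>0$,
\begin{equation}\label{small}
\big|\{\tau\in I_e:|P(\tau)|\le\eta\mu^2\}\big|\le C\eta^\nu,\qquad\nu=5^{-m}.
\end{equation}
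We choose $M$ so large that, by \eqref{weyl}, the frequencies of a sparse set are admissible and remain so after changes of size at most one.

\smallskip
\emph{Step 2: choice of a scale.} Suppose that \eqref{indep} fails at $\ell$, and relabel the indices in $\cS$ as $1,\dots,m$. Multiplying the $c_i$ by a constant, we may assume that $\max|c_i|\theta_i^2=1$. Write $c_i=\delta_i|c_i|$, and define $g:V_*\to\R^m$ by $g_i(v)=|c_i|^{1/2}\phi_i(v)$. Then $\max_v|g(v)|=1$. For an edge $e$, with $u,v$ as in \eqref{ident}, that identity gives
$$4P(\tilde\ell_e;k,\delta,g(u),g(v))=\prod_j(1-\zeta_j^2)^2\sum_ic_iA_{i,e}^2.$$
Hence
\begin{equation}\label{bad}
|P(\tilde\ell_e;k,\delta,g(u),g(v))|\le CN^{-\eps}\qquad\text{for all }e\in E.
\end{equation}

Put $\gamma=\eps/8$, $s_0=0$ and $s_{j+1}=s_j+\gamma2^{-j}$, so that $s_j<2\gamma$. The sets
$$U_j=\{v\in V_*:|g(v)|\ge N^{-s_j}\}$$
are nonempty and increase with $j$. Let $j$ be the first index with $|U_{j+1}|\le2|U_j|$. Then $n_*:=|U_j|\ge2^j$, and in particular $j\le\log_2|V_*|$. With $\eta=N^{-\gamma2^{-j}}$ we have
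\begin{equation}\label{gain}
\eta^{n_*}\le N^{-\gamma}.
\end{equation}
At least $dn_*/2$ edges have an end in $U_j$. For these edges $\mu_e=\max(|g(u)|,|g(v)|)$ is at least $N^{-s_j}$. So the right side of \eqref{bad} is at most $C\eta\mu_e^2$.

\smallskip
\emph{Step 3: rounding.} Fix a set $\mathcal N\subset\R^m$ with at most $C\eta^{-m}\log N$ points, such that every $x$ with $N^{-2\gamma}\le|x|\le1$ is within $\eta|x|$ of a point of $\mathcal N$. For $v\in U_{j+1}$, replace $g(v)$ by such a point $\tilde g(v)$. For $v\notin U_{j+1}$, put $\tilde g(v)=0$; the error is then at most $N^{-s_{j+1}}=\eta N^{-s_j}$. Replace $k$ by a nearest point $\tilde k$ of $\eta\Z^m$.

On an edge with an end in $U_j$, both vertex values have changed by at most $\eta\mu_e$. Thus $P$ has changed by $O(\eta\mu_e^2)$, and $\tilde\mu_e=\max(|\tilde g(u)|,|\tilde g(v)|)\ge\mu_e/2>0$. We conclude that
\begin{equation}\label{rounded}
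|P(\tilde\ell_e;\tilde k,\delta,\tilde g(u),\tilde g(v))|\le C\eta\tilde\mu_e^2\qquad\text{for every edge with an end in }U_j.
\end{equation}

\smallskip
\emph{Step 4: counting.} Let $\cB_N$ be the union of the subsets of $\cL$ defined by \eqref{rounded}. The union is over all data $(j,U_j,U_{j+1},\delta,\tilde k,\tilde g)$ with the properties above. For fixed data, \eqref{rounded} consists of at least $dn_*/2$ conditions, each involving a different length. By \eqref{small}, they define a set of measure at most $C\eta^{\nu dn_*/2}$.

There are boundedly many choices of $(j,U_j,U_{j+1},\delta)$. For each of them there are at most $C(N/\eta)^m(\eta^{-m}\log N)^{2n_*}$ choices of $(\tilde k,\tilde g)$. If $\nu d/2>3m$, then by \eqref{gain} their total contribution is at most
$$CN^{m+1}\eta^{n_*(\nu d/2-3m)}\le CN^{m+1-\gamma(\nu d/2-3m)}.$$
This is $O(N^{-10})$ as soon as $\gamma(\nu d/2-3m)\ge m+11$, a condition that involves only $d$, $m$ and $\eps$. \qed

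\section{The laminar coefficient case}\label{slaminar}

The operator $-\partial_x(\sigma\partial_x)$ is defined by the form $\int\sigma|u'|^2dx$ on $H^1(\Gamma)$. We put a vertex at each discontinuity, and use the variable $x/\sqrt\sigma$ on each layer. The operator becomes the operator $H$ of Section \ref{notations}, with weights $z=\sqrt\sigma$. The lengths of the layers are multiplied by fixed constants, so null sets are preserved.

Each original edge becomes a chain of edges in which consecutive weights are different. We call such a chain a \emph{wire}. We assume that every bounded wire has at least $J$ discontinuities.

\subsection{Independence of the gradients}

Suppose that the graph is compact, and now define $\theta_n=\max_eA_{n,e}$. We prove Proposition \ref{trans} for $J\ge J(m,\eps)$.

On the $j$-th layer of a wire, the quantity $\phi-i\phi'/k$ associated with a real eigenfunction $\phi$ equals $e^{ikx}y_j$ for some $y_j\in\C$, and $|y_j|$ is the amplitude. With $\gamma_j=z_j/z_{j+1}\ne1$, the transmission conditions read
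\begin{equation}\label{transfer}
y_{j+1}=\Re(e^{ik\ell_j}y_j)+i\gamma_j\Im(e^{ik\ell_j}y_j).
\end{equation}
All amplitudes along a wire are therefore comparable, and
\begin{equation}\label{next}
|y_{j+1}|^2=\frac{1+\gamma_j^2}2|y_j|^2+\frac{1-\gamma_j^2}2\Re\big(y_j^2e^{2ik\ell_j}\big).
\end{equation}

Suppose that \eqref{indep} fails, and put $\eta=N^{-\eps}$. As before, we normalize $\max|c_i|\theta_i^2=1$, write $c_i=\delta_i|c_i|$ and multiply $\phi_i$ by $|c_i|^{1/2}$. Choose a wire on which the largest amplitude is attained. The vector $y_1=(y_1^i)_{i\le m}\in\C^m$ at the start of this wire satisfies $c\le|y_1|\le C$.

Round $y_1$ and $k$ to lattices of mesh $\eta$, and define $\tilde y_j$ from the rounded data by \eqref{transfer}. Then $\tilde y_j=y_j+O(\eta)$, so
\begin{equation}\label{lambad}
\Big|\sum_i\delta_i|\tilde y_{j+1}^i|^2\Big|\le C\eta,\qquad1\le j\le J.
\end{equation}

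Fix the wire, the signs and the rounded data. The vector $\tilde y_j$ depends only on $\ell_1,\dots,\ell_{j-1}$. By \eqref{next}, the $j$-th sum in \eqref{lambad} is an exponential polynomial in $\ell_j$ with frequencies $0$ and $\pm2\tilde k_i$. Its coefficients are bounded. Since $\gamma_j\ne1$, one of the nonzero frequencies has a coefficient of modulus at least $c$. If $M$ is large, \eqref{lower} and \eqref{naz} show that the $j$-th condition confines $\ell_j$ to a set of measure at most $C\eta^{1/(2m+1)}$.

We integrate successively in $\ell_J,\dots,\ell_1$, and sum over the $O(N^m\eta^{-3m})$ possible data. This gives
$$|\cB_N|\le CN^m\eta^{J/(2m+1)-3m},$$
which is $O(N^{-10})$ when $J$ is large in terms of $m$ and $\eps$.

\subsection{Proof of Theorem \ref{laminar}}

The proof of Lemma \ref{count} did not use $(A_d)$, except through Proposition \ref{trans}. By \eqref{amp} we now have $\theta_n\ge c$ for all $n$ in our range. So only the first class occurs in each part of \S\ref{compact}, and Lemma \ref{scar} is not needed. This proves Proposition \ref{dyadic} for compact graphs.

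In the non-compact case we modify \S\ref{leads} as follows. After cutting an infinite layer at length $a_e$, we attach to its end a chain of $J$ new layers with a Neumann end. We choose consecutive weights to be different, and lengths $a'$ in $[1,2]$. Every wire of the resulting compact graph has at least $J$ discontinuities.

Let $u\ne0$ solve $-u''=k^2u$ on the cut layer and on the chain, with the transmission and Neumann conditions. On the cut layer write $u=\alpha e^{ik(x-a_e)}+\alpha'e^{-ik(x-a_e)}$. Integration by parts on the chain gives
$$-z_e(|\alpha|^2-|\alpha'|^2)=\Im\Big(\frac1k\int_{\rm chain}(|u'|^2-k^2|u|^2)\Big)\le0.$$
So $b_e=\alpha'/\alpha$ has modulus at most one, and it does not depend on $a$. These are the properties used in \S\ref{leads}. That argument therefore applies for each $a'$, and we average over $a'$ as well. Proposition \ref{dyadic} follows. The deduction of \eqref{L4}, \eqref{L6} and Theorem \ref{nse} from it is unchanged. \qed

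\section{Networks with two lengths}\label{scounter}

We prove Theorem \ref{counter}. By the reduction of loops in Section \ref{notations}, it suffices to consider two edges with lengths $\ell_1,\ell_2$ and weights $z_1\ne z_2$, joined at one vertex, with Neumann conditions at the free ends. The idea is that the oscillating term in the eigenvalue asymptotics can cancel the convexity of $n^2$.

After a dilation, which only changes $T$, we may assume that $\ell_1+\ell_2=2\pi$ and $\ell_1-\ell_2=2\pi\alpha$, with $|\alpha|<1$. The frequencies are the solutions of
$$\sin2\pi k+\gamma\sin2\pi\alpha k=0,\qquad\gamma=\frac{z_1-z_2}{z_1+z_2}.$$
By the contraction principle and the implicit function theorem, the equation
$$\Theta(y)=-\frac1{2\pi}\arcsin\big(\gamma\sin2\pi(y+\alpha\Theta(y))\big)$$
defines a smooth $1$-periodic function. It is not constant, because $\gamma\ne0$. For each integer $n\ge1$, the number $n+\Theta(\alpha n)$ is a frequency. Let $y_*$ be a minimum point of $\Theta''$. Then, for some $A>0$,
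$$\Theta''(y)=-A+O(|y-y_*|^2).$$

Almost every $\alpha$ is irrational and not badly approximable. For such $\alpha$ there are integers $p$ and $q\to\infty$ for which $\delta=q\alpha-p\ne0$ satisfies $q\delta\to0$. Fix a large integer $J$. All limits below are taken along this sequence, with $J$ fixed.

Put $n_*=q^2/(A\delta^2)$. Adding $q$ to $n$ changes $\alpha n$ by $\delta$ modulo one. So there are an integer $n_0$ and a real number $y_0$ with
$$|n_0-n_*|\le Cq/|\delta|,\qquad y_0\equiv\alpha n_0\ ({\rm mod}\ 1),\qquad|y_0-y_*|\le|\delta|.$$
The function $\kappa(j)=n_0+jq+\Theta(y_0+j\delta)$ is a frequency for each integer $j\ge0$. For real $j\in[0,J]$,
\begin{align*}
\tfrac12(\kappa^2)''&=(q+\delta\Theta')^2+\kappa\delta^2\Theta''\\
&=q^2+O(q|\delta|)+\Big(\frac{q^2}A+O(q|\delta|)\Big)\big(-A+O(\delta^2)\big)=O(q|\delta|),
\end{align*}
with constants depending on $J$. Hence, for $0\le j<J$,
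$$\kappa(j)=\kappa(0)+jq+o(1),\qquad\kappa(j)^2=\kappa(0)^2+j\omega+o(1),$$
where $\omega=(\kappa^2)'(0)\to\infty$.

Let $\phi_j$ be the eigenfunction that equals $\cos(\kappa(j)x)$ on the first edge, where $x$ is the distance to the free end. The $\phi_j$ are orthogonal and uniformly bounded. So the solution $u=\sum_{0\le j<J}e^{-it\kappa(j)^2}\phi_j$ satisfies $\|u(0)\|_2^2\le CJ$. Put $D(y)=\sum_{0\le j<J}e^{ijy}$. On the first edge, for $0\le t\le T$,
$$2|u(t,x)|\ge|D(qx-\omega t)|-|D(-qx-\omega t)|-o(1).$$
Consider the points where $\cos2qx\le0$ and $\dist(qx-\omega t,2\pi\Z)\le1/J$. For large $q$ they form a set of measure at least $c/J$, with $c$ independent of $J$. On this set the first term is at least $J/2$, and the second is bounded by an absolute constant. Therefore
$$\|u\|_{L^4([0,T]\times\Gamma)}^4\ge cJ^3\ge c'J\|u(0)\|_2^4.$$
Since $J$ is arbitrary, the theorem follows. \qed

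\section{Open Problems}\label{open}

Theorems \ref{main} and \ref{counter} leave a wide gap between them. Which graphs satisfy \eqref{L4} for almost all lengths? We do not know the answer for the compact star with three edges, or for cubic graphs of large girth. The counting in \S\ref{ptrans} needs many more edges than vertices, so these cases seem to require a new idea. It is also possible that on every graph, for almost all lengths, \eqref{L4} holds with an arbitrarily small loss of derivatives. Theorem \ref{counter} does not exclude this.

On the trees of \cite{BI1}, the $L^2$ theory covers all powers $p<4$, whereas Theorem \ref{nse} stops at $p=2$. A lossless estimate in $L^q$ for $4<q<6$ would close this gap. Our method counts only bounded numbers of eigenvalues, and does not give such an estimate.

Our proof does not exhibit any particular vector of rationally independent lengths for which \eqref{L4} holds. An explicit Diophantine criterion would be of interest. Finally, one can ask for the same results with magnetic fields or with general self-adjoint couplings. These change both \eqref{ident} and the description of the eigenfunctions that are small at the vertices.

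\end{document}
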